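\documentclass{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Cant}{2^{\omega}}
\newcommand{\Baire}{\omega^{\omega}}
\newcommand{\Seq}{\omega^{<\omega}}
\newcommand{\Co}{\mathcal{C}_{\omega}}
\newcommand{\Rest}{\mathord{\restriction}}
\newcommand{\Conc}{{}^{\frown}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\nleT}{\nleq_{\mathrm{T}}}
\newcommand{\ltT}{<_{\mathrm{T}}}
\newcommand{\eqT}{\equiv_{\mathrm{T}}}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
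\newcommand{\Tup}[1]{\langle #1 \rangle}

\title{Oracles and Their Minimal Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the reals $x$ such that $x \oplus z$ is not a minimal cover of $z$ for any oracle $z$. Jockusch and Shore proved that all such reals are arithmetical. The standard examples are the $n$-REA reals, and it has been asked whether, up to Turing degree, there are any others. We show that there are. Every $\Sigma^0_2$ set that computes witnesses for its own members has the property, and there is a non-computable set of this kind that forms a minimal pair with the halting problem. Further counterexamples occur cofinally in the arithmetical degrees.
\end{abstract}

\maketitle

\section{Introduction}

Minimal covers are among the few order-theoretic notions from which natural definitions in the Turing degrees have been extracted. Jockusch and Soare \cite{JSo} observed that no finite jump $\mathbf{0}^{(n)}$ is a minimal cover. Jockusch and Shore \cite{JSh} went on to consider the class
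\[
 \Co = \{ \mathbf{c} \colon \text{for all $\mathbf{z}$, $\mathbf{c} \vee \mathbf{z}$ is not a minimal cover of $\mathbf{z}$} \}
\]
and proved that its downward closure is exactly the set of arithmetical degrees. One half of their result is a join theorem in the style of Posner and Robinson \cite{PR}: every non-arithmetical real becomes minimal relative to a suitable oracle. The other half holds because $\Co$ contains every $n$-REA degree, that is, every degree reached from $\mathbf{0}$ in $n$ steps, each computably enumerable in and above the one before.

This determines $\Co$ only up to downward closure. Is $\Co$ itself the union of the $n$-REA degrees? A positive answer would give that union a very simple definition in the partial order of the degrees; see Shore's survey \cite{Sh} for the problem and its context. To our knowledge the question has remained open. We answer it in the negative.

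\medskip
Our approach comes from the work of Reimann and Slaman \cite{RS} on randomness, where the same pattern appears. They fix a real and ask whether some measure makes it random. Posner--Robinson theorems provide a continuous measure for all but countably many reals. Their explicit exception \cite[Theorem 5.1]{RS} is a real that lists the settling times of the halting problem. A continuous measure supplies a time bound, and the real is exposed whether or not its settling times obey that bound. The idea we take over is that a real which carries its own settling times can be played in this way against every oracle at once.

Exact settling times have c.e.\ degree, so they cannot take us outside the REA hierarchy. We therefore ask only that a $\Sigma^0_2$ set $A$ compute \emph{some} witness for each of its members, and call such a set \emph{self-settling}. Given an oracle $z$, we compare these witnesses with the bounds available to $z'$. If the witnesses obey one of the bounds, then $A \oplus z$ is $2$-REA in $z$. If they obey none, then $A \oplus z$ computes a real that is generic over $z$. Hence the degree of $A$ belongs to $\Co$ (Theorem \ref{thm:never-minimal}).

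Since witnesses need not be unique, computing one of them can be far weaker than computing the least one. We construct a self-settling set of degree $\mathbf{a}$ such that
\[
 \mathbf{a} \wedge \mathbf{0}' = \mathbf{0} \quad \text{ and } \quad \mathbf{a} \vee \mathbf{0}' = \mathbf{0}''
\]
(Theorem \ref{thm:construction}). This is a non-zero member of $\Co$ that bounds no non-zero $n$-REA degree at all. The closest earlier construction we know is due to Gerdes \cite{G}, who built an $\omega$-REA set forming a minimal pair with $\mathbf{0}'$. That result does not decide the question, because $\omega$-REA sets can have minimal degree \cite{JSh}.

Two problems are left open. We do not have a complete description of $\Co$, and we do not know whether every member of $\Co$ below $\mathbf{0}'$ is $n$-REA for some $n$.

\section{Functionals and Approximations}

This section fixes the notation for strings, reductions and limit approximations. General background can be found in \cite{So}.

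\subsection{Strings and paths}

A \emph{real} is an element of $\Cant$, identified with a subset of $\Nat$. We also use the set $\Seq$ of finite strings of natural numbers, which we code by natural numbers whenever convenient. The empty string is $\epsilon$, the length of $\sigma$ is $|\sigma|$, and $\sigma \Conc k$ is $\sigma$ followed by $k$. We write $\sigma \sqsubseteq \tau$ if $\sigma$ is an initial segment of the finite or infinite sequence $\tau$, and $\sigma \sqsubset \tau$ if it is a proper one.

Strings of equal length are ordered lexicographically by $\lex$. A string $\tau$ lies \emph{to the right of} $p \in \Baire$ if it is lexicographically greater than $p \Rest |\tau|$.

\subsection{Turing functionals}

We present a Turing functional $\Phi$ from $\Baire$ to $\Cant$ by a computable map $(\sigma,s) \mapsto \Phi_s(\sigma)$ from $\Seq \times \Nat$ to binary strings such that
\[
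 \sigma \sqsubseteq \tau \text{ and } s \leq t \quad \Longrightarrow \quad \Phi_s(\sigma) \sqsubseteq \Phi_t(\tau).
\]
We write $\Phi(p) = x$ if the real $x$ is the union of the strings $\Phi_s(p \Rest s)$. There is a uniformly computable list of such maps such that $x \leT p$ if and only if $\Phi(p) = x$ for some $\Phi$ on the list.

\subsection{Limits and domination}

By the Limit Lemma, a function is computable in $z'$ if and only if it is the pointwise limit of a uniformly $z$-computable sequence. There is a uniformly computable array of reals $(x_{j,s})$ such that every real $x \leT \emptyset'$ equals $\lim_s x_{j,s}$ for some $j$. To obtain it, run the $j$th oracle machine for $s$ steps on the stage $s$ approximation to $\emptyset'$, and output $0$ if no bit is returned. For some $j$ the limit will not exist.

A function $b$ \emph{dominates} a function $g$ if $g(n) \leq b(n)$ for all but finitely many $n$. The $n$th c.e.\ set is $W_n$, and $W_{n,s}$ is the finite part of it enumerated in $s$ steps. Recall that $\{ n \colon W_n \text{ is infinite} \} \eqT \emptyset''$.

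\section{Minimal Covers and Relative Enumerability}

\subsection{Never minimal reals}

A real $x$ is a \emph{minimal cover} of $z$ if $z \ltT x$ and there is no $y$ with $z \ltT y \ltT x$.

\begin{definition}
A real $x$ is \emph{never minimal} if there is no $z \in \Cant$ such that $x \oplus z$ is a minimal cover of $z$.
\end{definition}

Thus $\Co$ is the set of degrees of never minimal reals. The upper bound on this class reads as follows.

\begin{theorem}[Jockusch and Shore \cite{JSh}] \label{thm:JS}
Every never minimal real is arithmetical.
\end{theorem}

To show that a real is never minimal we have to find an intermediate degree over each oracle that does not compute it. We review two known sources of such degrees.

\subsection{Iterated enumerations}

\begin{definition}
A real $x$ is \emph{$n$-REA in $z$} if there are reals
\[
 z \eqT x_0 \leT x_1 \leT \dots \leT x_n \eqT x
\]
such that $x_{i+1}$ is c.e.\ in $x_i$ for all $i < n$. If $z$ is computable, we say that $x$ is \emph{$n$-REA}.
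\end{definition}

\begin{proposition}[\cite{JSo,JSh}] \label{prop:rea}
Let $x,z \in \Cant$.
\begin{enumerate}[(1)]
\item If $x$ is $n$-REA, then $x \oplus z$ is $n$-REA in $z$.
\item If $x$ is $n$-REA in $z$ and $x \nleT z$, then there is a real $y$, c.e.\ in $z$, with $z \ltT y \leT x$.
\item If $x$ is $n$-REA in $z$, then $x$ is not a minimal cover of $z$.
\end{enumerate}
In particular, every $n$-REA real is never minimal.
\end{proposition}

\begin{proof}
For (1), join each member of the chain with $z$. For (2), let $y$ be the first member of the chain that is not computable in $z$. For (3), we may assume $x \nleT z$. The Sacks Splitting Theorem, relativized to $z$, gives a degree strictly between $z$ and the real $y$ from (2).
\end{proof}

\subsection{Generic reals}

A real $y$ is \emph{$1$-generic over $z$} if for every set $S$ of binary strings that is c.e.\ in $z$, some initial segment of $y$ either belongs to $S$ or has no extension in $S$. It is a standard fact that if $y = y_0 \oplus y_1$ is $1$-generic over $z$, then
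\begin{equation} \label{equ:generic}
 z \ltT z \oplus y_0 \ltT z \oplus y.
\end{equation}

The next lemma is a special case of a theorem of Downey, Jockusch, and Stob \cite{DJS}, whose method goes back to Jockusch and Posner \cite{JP}. We include the short proof.

\begin{lemma} \label{lem:generic}
If $g \in \Baire$ is not dominated by any function computable in $z'$, then $g \oplus z$ computes a real that is $1$-generic over $z$.
\end{lemma}

\begin{proof}
We may assume that $g$ is increasing. Let $(S_e)$ list the sets of binary strings that are c.e.\ in $z$, with uniformly $z$-computable enumerations $(S_{e,t})$. Let $m(n)$ be the least $t$ such that, for all $e \leq n$, every string of length $n$ with an extension in $S_e$ has one in $S_{e,t}$. Then $m \leT z'$.

We compute $y$ bit by bit. Given $y \Rest n$, call $e \leq n$ \emph{pending at $n$} if $S_{e,g(n)}$ contains a proper extension of $y \Rest n$ but no initial segment of $y \Rest n$. If no index is pending, put $y(n) = 0$. Otherwise take the least pending $e$, let $\tau$ be the first extension of $y \Rest n$ enumerated in $S_e$, and put $y(n) = \tau(n)$.

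Assume inductively that no $i < e$ is pending at any $n \geq n_0$, where $n_0 \geq e$. If $e$ is pending at some $n \geq n_0$, then it stays pending, with the same $\tau$, until we reach an $n'$ such that $S_{e,g(n')}$ contains an initial segment of $y \Rest n'$. This happens at the latest for $n' = |\tau|$, and $e$ is never pending afterwards. So $e$ is pending only finitely often.

Now choose $n \geq n_0$ with $g(n) \geq m(n)$. If $y \Rest n$ has an extension in $S_e$, then either $S_{e,g(n)}$ contains an initial segment of $y \Rest n$, or $e$ is pending at $n$. In both cases $y$ has an initial segment in $S_e$.
\end{proof}

\section{Sets That Compute Their Own Settling Times}

Suppose a number $a$ is put into a set by a computation from a c.e.\ oracle. A stage after which the oracle no longer changes below the use is a certificate for $a$, and being such a stage is a $\Pi^0_1$ property. The following definition keeps only this feature of settling times.

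\begin{definition} \label{def:settling}
A set $A \subseteq \Nat$ is \emph{self-settling} if there are a $\Pi^0_1$ relation $R \subseteq \Nat \times \Nat$ and a total function $w \leT A$ such that for all $a$,
\[
 a \in A \quad \Leftrightarrow \quad \exists t \: R(a,t) \quad \Leftrightarrow \quad R(a,w(a)).
\]
If $R$ is $\Pi^0_1(y)$ and $w \leT A \oplus y$, we say that $A$ is \emph{self-settling in $y$}.
\end{definition}

Given such an $R$, we fix a computable enumeration of its complement, and say that $t$ is \emph{refuted for $a$ by stage $u$} if $(a,t)$ appears in the first $u$ steps. If $a \notin A$, then every $t$ is eventually refuted for $a$. If $a \in A$, then $w(a)$ never is. In the second case $A$ need not know which other numbers are refuted.

We first treat the oracles whose jump computes $A$. The set $W$ below is modeled on Lachlan's proof that d.c.e.\ sets have $2$-REA degree.

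\begin{lemma} \label{lem:limit}
If $A$ is self-settling and $A \leT z'$, then $A \oplus z$ is $2$-REA in $z$.
\end{lemma}

\begin{proof}
Let $R$ and $w$ be as in Definition \ref{def:settling}. Both $A$ and $w$ are computable in $z'$, so they have $z$-computable approximations $(A_u)$ and $(w_u)$.

For each $a$ we define stages $u(a,0) < u(a,1) < \cdots$. Let $u(a,r)$ be the least $u$, greater than $u(a,i)$ for all $i < r$, such that one of the following holds:
\begin{enumerate}[(i)]
\item $a \in A_u$;
\item for every $i < r$, the number $w_{u(a,i)}(a)$ is refuted for $a$ by stage $u$.
\end{enumerate}
If $a \in A$, then (i) holds for all large $u$. If $a \notin A$, then (ii) does. Hence $u(a,r)$ is always defined, and it is computable in $z$. Put
\[
 W = \{ \Tup{a,s} \colon \exists r \geq s \; \, a \notin A_{u(a,r)} \}.
\]
This set is c.e.\ in $z$. Moreover, $a \in A$ if and only if $\Tup{a,s} \notin W$ for some $s$, so $A$ is c.e.\ in $W$.

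It remains to see that $W \leT A \oplus z$. If $a \notin A$, then $\Tup{a,s} \in W$ for all $s$. If $a \in A$, compute $w(a)$ and search for an $i$ with $w_{u(a,i)}(a) = w(a)$. Since $w(a)$ is never refuted for $a$, condition (ii) fails for every $r > i$, and so $a \in A_{u(a,r)}$ for every $r > i$. Therefore $\Tup{a,s} \in W$ if and only if $a \notin A_{u(a,r)}$ for some $r$ with $s \leq r \leq i$, and this can be checked.

The chain $z \leT z \oplus W \leT z \oplus W \oplus A \eqT A \oplus z$ is as required.
\end{proof}

For all other oracles, the witnesses grow fast enough for Lemma \ref{lem:generic} to apply.

\begin{theorem} \label{thm:never-minimal}
Every self-settling set is never minimal.
\end{theorem}

\begin{proof}
Let $A$ be self-settling via $R$ and $w$, and let $z \in \Cant$.

Suppose first that some $b \leT z'$ dominates $w$. After changing finitely many values, we have $w(a) \leq b(a)$ for all $a$. Then
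\[
 a \in A \quad \Leftrightarrow \quad \exists t \leq b(a) \; R(a,t),
\]
and the right hand side is decidable in $z'$. By Lemma \ref{lem:limit}, $A \oplus z$ is $2$-REA in $z$. By Proposition \ref{prop:rea}, it is not a minimal cover of $z$.

Suppose now that no function computable in $z'$ dominates $w$. Since $w \leT A$, Lemma \ref{lem:generic} gives a real $y \leT A \oplus z$ that is $1$-generic over $z$. By \eqref{equ:generic}, there is a degree strictly between $z$ and $A \oplus z$.
\end{proof}

As with relative enumerability, the step can be repeated.

\begin{corollary} \label{cor:iterate}
If $y$ is never minimal and $A$ is self-settling in $y$, then $A \oplus y$ is never minimal.
\end{corollary}

\begin{proof}
Suppose $A \oplus y \oplus z$ is a minimal cover of $z$. Then $y \oplus z$ is Turing equivalent either to $A \oplus y \oplus z$ or to $z$. The first is impossible because $y$ is never minimal, so $y \leT z$. But then $R$ is $\Pi^0_1(z)$ and $w \leT A \oplus z$, which is all that the proofs of Lemma \ref{lem:limit} and Theorem \ref{thm:never-minimal} use. They show that $A \oplus z \eqT A \oplus y \oplus z$ is not a minimal cover of $z$, a contradiction.
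\end{proof}

\section{Never Minimal Reals Outside the REA Hierarchy}

Theorem \ref{thm:never-minimal} reduces our task to finding a self-settling set that is not $n$-REA for any $n$. We construct one directly, and then look at where such counterexamples lie.

\subsection{A self-settling complement of the halting problem}

\begin{theorem} \label{thm:construction}
There is a self-settling set $A$ such that
\begin{enumerate}[(i)]
\item every real that is computable both in $A$ and in $\emptyset'$ is computable;
\item $A \oplus \emptyset' \eqT \emptyset''$.
\end{enumerate}
\end{theorem}

We build a path $p \in \Baire$ and let $A$ be the set of strings that are not to the right of $p$. To ensure that $\Phi(p) = \lim_s x_s$ only if this real is computable, we hold on to a string on which $\Phi$ has produced an initial segment $v$ of the current approximation. Meanwhile we look, further to the right, for a string that produces a longer one.As in the minimal pair method (see \cite{So}), the old computation is released only when a new one has been found. If the approximation moves away from $v$, we return to the string we are holding. Keeping computations available for later restoration is also central to \cite{G}. If new computations keep appearing, the limit is computable, and $p$ passes to the left of all these strings.

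\begin{proof}
Fix a uniformly computable list of pairs $(\Phi^e, (x^e_s)_{s \in \Nat})$, each consisting of a functional and a sequence of reals, as follows. The odd indices run through all combinations of a functional and a sequence from the two lists of Section 2. For $e = 2n$, the real $x^e_s$ is identically $0$, and $\Phi^e_s(\sigma)$ is the string of $|W_{n,s}|$ zeros, regardless of $\sigma$.

At each stage, finitely many strings in $\Seq$ are \emph{active}. An active string $\rho$ has a \emph{level} $e \in \Nat$ and a \emph{value} $v$, which is a binary string. It has at most three \emph{subordinates}, called \emph{left}, \emph{held}, and \emph{open}, which are themselves active strings. The \emph{descendants} of $\rho$ are its subordinates, their subordinates, and so on.

To \emph{appoint} $\gamma$ as a subordinate of $\rho$ is to make $\gamma$ active, with level $e+1$, value $\epsilon$, and no subordinates. To \emph{cancel} a subordinate is to remove it, together with all its descendants, from the active strings.

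Initially, only $\epsilon$ is active. It has level $0$, value $\epsilon$, and no subordinates. Let $T_s$ be the finite set of all initial segments of strings that are active at the beginning of stage $s$.

Fix a computable sequence in which every string occurs infinitely often. At stage $s$ we \emph{visit} the $s$th string $\rho$ of this sequence. If $\rho$ is not active, we do nothing. Otherwise, let $e$ be its level and $v$ its value, and carry out the first of the following rules that applies, if any does.
\begin{enumerate}[(R1)]
\item If $\rho$ has no left subordinate, appoint $\rho \Conc 0$ as its left subordinate.

\item If $v \not\sqsubset x^e_s$, cancel the open subordinate of $\rho$, provided there is one.

\item If $\rho$ has no open subordinate, appoint $\rho \Conc (s+1)$ as its open subordinate.

\item If some $\sigma \in T_s$ extends the open subordinate of $\rho$ and satisfies
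\[
 x^e_s \Rest (|v|+1) \sqsubseteq \Phi^e_s(\sigma),
\]
take the $\sigma$ with the least code. Change the value of $\rho$ to $x^e_s \Rest (|v|+1)$. Cancel the open subordinate of $\rho$, and the held one if it exists. Then appoint $\sigma \Conc (s+1)$ as the held subordinate of $\rho$.
\end{enumerate}
When (R4) is carried out, we say that $\rho$ \emph{advances}. Since (R2) did not apply at that stage, the new value extends the old one. The whole construction is computable.

\medskip
A subordinate $\gamma$ of $\rho$ properly extends $\rho$, and we call $\gamma(|\rho|)$ its \emph{direction}. The left subordinate has direction $0$. An open subordinate appointed at stage $s$ has direction $s+1$. A held subordinate inherits the direction of the open subordinate that is cancelled when it is appointed.

\begin{claim} \label{claim:structure}
The construction has the following properties.
\begin{enumerate}[(1)]
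\item At any stage, the directions of the existing subordinates of an active string increase strictly in the order left, held, open.
\item If $\rho \sqsubset \beta$ are both active at some stage, then $\beta$ is a descendant of $\rho$.
\item If $\tau \in T_s \setminus T_{s+1}$, then $\tau \notin T_t$ for all $t > s$.
\end{enumerate}
\end{claim}

\begin{proof}
The current open subordinate, if there is one, was appointed after the most recent advance. This gives (1).

Every active string other than $\epsilon$ is a descendant of $\epsilon$. By (1), different subordinates of the same string are incomparable. Hence two distinct active strings are incomparable unless one is a descendant of the other, and (2) follows.

For (3), observe that a string appointed at stage $s$ has the form $\sigma \Conc k$ with $\sigma \in T_s$ and $k \in \{0,s+1\}$. So it is the only possible element of $T_{s+1} \setminus T_s$. It therefore suffices to show that no string is appointed twice. A string ending in $k > 0$ can be appointed only at stage $k-1$. A string $\rho \Conc 0$ can be appointed only by applying (R1) to $\rho$. By induction on length, $\rho$ becomes active at most once, and its left subordinate is cancelled only together with $\rho$. Thus (R1) is applied to $\rho$ at most once.
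\end{proof}

We now define strings $\rho_0 \sqsubset \rho_1 \sqsubset \cdots$ such that $\rho_e$ has level $e$ and is active from some stage on. Let $\rho_0 = \epsilon$. Given $\rho_e$, exactly one of the following cases occurs.
\begin{enumerate}[(a)]
\item $\rho_e$ advances infinitely often. Let $\rho_{e+1} = \rho_e \Conc 0$.

\item Some open subordinate of $\rho_e$ is never cancelled. Let $\rho_{e+1}$ be this subordinate.

\item $\rho_e$ advances finitely often, and each of its open subordinates is eventually cancelled. Then (R2) applies to $\rho_e$ infinitely often, for otherwise (R3) would leave it with an open subordinate that is never cancelled. In particular, the final value of $\rho_e$ is not empty, so $\rho_e$ has advanced at least once. Let $\rho_{e+1}$ be the held subordinate appointed at the last advance.
\end{enumerate}
Put $p = \bigcup_e \rho_e$. Call a string \emph{permanent} if it belongs to $T_s$ for all large $s$. Every initial segment of $p$ is permanent.

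\begin{claim} \label{claim:right}
No permanent string lies to the right of $p$.
\end{claim}

\begin{proof}
Suppose $\tau$ is permanent and lies to the right of $p$. We show by induction that $\rho_e \sqsubset \tau$ for all $e$, which is absurd. For $e = 0$ this holds because $\tau \neq \epsilon$.

Assume $\rho_e \sqsubset \tau$, and let $k = \tau(|\rho_e|)$. As $\tau$ lies to the right of $p$, we have $k \geq p(|\rho_e|)$. At every large stage $s$, the string $\tau$ is an initial segment of an active string, and by Claim \ref{claim:structure} this string is a descendant of $\rho_e$. Hence, at stage $s$, $\rho_e$ has a subordinate $\gamma_s$ that has direction $k$ and is comparable with $\tau$.

In case (a), each non-zero direction is used by subordinates of $\rho_e$ at only finitely many stages. So $k = 0$, and $\gamma_s = \rho_{e+1}$.

In case (b), $\rho_{e+1}$ has the largest direction among the subordinates of $\rho_e$ at all large stages, and this direction is $p(|\rho_e|)$. So again $\gamma_s = \rho_{e+1}$ for large $s$.

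In case (c), at large stages $\rho_e$ has no open subordinate of direction $k$. Since $k \geq p(|\rho_e|) > 0$, the subordinate $\gamma_s$ is not the left one either. So for large $s$ it is the held one, $\rho_{e+1}$.

In all cases $\tau$ is comparable with $\rho_{e+1}$. Since $\tau$ is not an initial segment of $p$, it follows that $\rho_{e+1} \sqsubset \tau$.
\end{proof}

Define
\[
 A = \{ \alpha \in \Seq \colon \alpha \lex p \Rest |\alpha| \}.
\]
Clearly $A \leT p$. Conversely, $p(n)+1$ is the least $k$ such that $(p \Rest n) \Conc k \notin A$. Hence $A \eqT p$.

\begin{claim} \label{claim:settling}
The set $A$ is self-settling.
\end{claim}

\begin{proof}
Let $R(\alpha, \Tup{\tau,s})$ hold if and only if
\[
 |\tau| = |\alpha|, \qquad \alpha \lex \tau, \qquad \text{and} \qquad \forall t \geq s \;\, \tau \in T_t.
\]
This relation is $\Pi^0_1$. If it holds, then $\tau$ is permanent, so $\alpha \in A$ by Claim \ref{claim:right}.

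Put $w(\alpha) = \Tup{p \Rest |\alpha|, s}$, where $s$ is least such that $p \Rest |\alpha| \in T_s$. Then $w \leT A$. The string $p \Rest |\alpha|$ is permanent, so by Claim \ref{claim:structure}(3) it belongs to $T_t$ for all $t \geq s$. Therefore $R(\alpha, w(\alpha))$ holds for every $\alpha \in A$.
\end{proof}

\begin{claim} \label{claim:pair}
If $x \leT p$ and $x \leT \emptyset'$, then $x$ is computable.
\end{claim}

\begin{proof}
Choose $e$ such that $\Phi^e(p) = x = \lim_s x^e_s$. We consider the three cases for $\rho_e$.

In case (a), the successive values of $\rho_e$ form a computable increasing sequence of strings, so their union is a computable real $y$. A value assumed at stage $s$ is an initial segment of $x^e_s$. Hence, for each $n$, we have $y(n) = x^e_s(n)$ for infinitely many $s$. It follows that $x = y$.

In case (b), let $v$ be the final value of $\rho_e$. Choose $\sigma$ with $\rho_{e+1} \sqsubseteq \sigma \sqsubset p$ so that $x \Rest (|v|+1) \sqsubseteq \Phi^e_s(\sigma)$ for all large $s$. For all large $s$ we also have $\sigma \in T_s$ and $x^e_s \Rest (|v|+1) = x \Rest (|v|+1)$. At a sufficiently late visit to $\rho_e$, either (R2) or (R4) is therefore carried out. Both rules cancel the open subordinate $\rho_{e+1}$, so this case cannot occur.

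In case (c), let $v$ again be the final value of $\rho_e$. The last advance ensured that $v \sqsubseteq \Phi^e_s(\rho_{e+1})$ for all large $s$, so $v \sqsubset \Phi^e(p) = x$. Then $v \sqsubset x^e_s$ for all large $s$. But (R2) applies to $\rho_e$ infinitely often, so this case cannot occur either.
\end{proof}

\begin{claim} \label{claim:join}
$\emptyset'' \leT p \oplus \emptyset'$.
\end{claim}

\begin{proof}
We first compute the sequence $(\rho_e)$ from $p \oplus \emptyset'$. Suppose $\rho_e$ is known. Case (a) occurs if and only if $p(|\rho_e|) = 0$, and then $\rho_{e+1} = \rho_e \Conc 0$. Otherwise, use $\emptyset'$ to find a stage at which $\rho_e$ is active and from which on it never advances. If $\rho_e$ then has a held subordinate of direction $p(|\rho_e|)$, case (c) occurs and this subordinate is $\rho_{e+1}$. If not, case (b) occurs and $\rho_{e+1} = p \Rest (|\rho_e|+1)$.

Now let $e = 2n$. The value of $\rho_e$ always consists of zeros, so (R2) never applies to $\rho_e$. Suppose $\rho_e$ is visited at a stage $s$ at which it has value $v$ and an open subordinate. Then it advances if and only if $|W_{n,s}| > |v|$. Thus $\rho_{2n}$ advances infinitely often if and only if $W_n$ is infinite. In other words,
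\[
 W_n \text{ is infinite} \quad \Leftrightarrow \quad p(|\rho_{2n}|) = 0. \qedhere
\]
\end{proof}

Claim \ref{claim:pair} gives (i). By Claim \ref{claim:settling}, $A$ is $\Sigma^0_2$, so $A \leT \emptyset''$. Together with Claim \ref{claim:join} this gives (ii).
\end{proof}

\subsection{Locating the counterexamples}

The answer to the question of the introduction is now immediate.

\begin{theorem} \label{thm:main}
There is a non-zero $\Sigma^0_2$ degree in $\Co$ that forms a minimal pair with $\mathbf{0}'$. It bounds no non-zero $n$-REA degree, for any $n$. In particular, $\Co$ is not the union of the $n$-REA degrees.
\end{theorem}

\begin{proof}
Let $A$ be as in Theorem \ref{thm:construction}. It is not computable by (ii), and it is never minimal by Theorem \ref{thm:never-minimal}. If $A$ computed a non-computable $n$-REA real, then by Proposition \ref{prop:rea} it would compute a non-computable c.e.\ set, contradicting (i).
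\end{proof}

The proof of Theorem \ref{thm:construction} relativizes to any real $y$: give the functionals, the approximations, the sets $W_n$, and the construction access to $y$. This places a counterexample above every member of $\Co$.

\begin{corollary} \label{cor:cofinal}
For every $\mathbf{y} \in \Co$ there is a $\mathbf{c} \in \Co$ that is not $n$-REA for any $n$ and satisfies
\[
 \mathbf{c} \wedge \mathbf{y}' = \mathbf{y} \quad \text{ and } \quad \mathbf{c} \vee \mathbf{y}' = \mathbf{y}''.
\]
Consequently, a degree is arithmetical if and only if it lies below a member of $\Co$ that is not $n$-REA for any $n$.
\end{corollary}

\begin{proof}
Let $y$ have degree $\mathbf{y}$, let $A$ be given by Theorem \ref{thm:construction} relative to $y$, and let $\mathbf{c}$ be the degree of $A \oplus y$. The two equations hold, and they imply $\mathbf{c} > \mathbf{y}$. By Corollary \ref{cor:iterate}, $\mathbf{c} \in \Co$. If $\mathbf{c}$ were $n$-REA, Proposition \ref{prop:rea} would yield a degree $\mathbf{d}$, c.e.\ in $\mathbf{y}$, with $\mathbf{y} < \mathbf{d} \leq \mathbf{c}$. Since $\mathbf{d} \leq \mathbf{y}'$, this contradicts the first equation.

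For the last assertion, take $\mathbf{y} = \mathbf{0}^{(k)}$ for $k \in \Nat$ in one direction, and apply Theorem \ref{thm:JS} in the other.
\end{proof}

How far is a self-settling set from the REA hierarchy? By Lemma \ref{lem:limit} with $z = \emptyset$, a self-settling set below $\emptyset'$ is $2$-REA, so our method gives no $\Delta^0_2$ counterexample. In general, it is enough for an oracle to outlast the refutations infinitely often.

\begin{proposition} \label{prop:escape}
If $A$ is self-settling, there is a function $f \leT A$ such that $A \oplus z$ is $2$-REA in $z$ whenever $z$ computes a function not dominated by $f$.
\end{proposition}

\begin{proof}
Let $R$ and $w$ be as in Definition \ref{def:settling}. Let $f(n)$ be the least stage by which every $t \leq n$ is refuted for every $a \leq n$ with $a \notin A$. Suppose $h \leT z$ is not dominated by $f$, and put
\[
 W = \{ \Tup{a,m} \colon \exists n \geq m \; \forall t \leq n \; (\text{$t$ is refuted for $a$ by stage $h(n)$}) \}.
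\]
This set is c.e.\ in $z$. If $a \notin A$, then every $n \geq \max(a,m)$ with $h(n) \geq f(n)$ shows that $\Tup{a,m} \in W$. If $a \in A$, then only the numbers $n < w(a)$ can put $\Tup{a,m}$ into $W$. Hence $W \leT A \oplus z$, and $a \in A$ if and only if $\Tup{a,m} \notin W$ for some $m$. We conclude as in Lemma \ref{lem:limit}.
\end{proof}

The reals that compute a function not dominated by a given $f$ form a comeager set. So the set $A$ of Theorem \ref{thm:construction}, which computes no non-computable c.e.\ set, has the property that $A \oplus z$ is $2$-REA in $z$ for comeager many $z$. Any description of $\Co$ will have to include degrees whose enumerations appear only after an oracle has been added.

\end{document}
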